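\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\ep}{\varepsilon}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tsum}{{\textstyle\sum}}

\begin{document}

\title{The complexity of linear equations in $C^m$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ denote $\R$ or $\C$, and fix an integer $m\geq 0$. Given polynomials $f_1,\dots,f_r$ and $\phi$ on $K^n$, we study the equation
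\begin{equation}\label{main.eq}
\phi=\tsum_i\phi_if_i,\qquad \phi_i\in C^m(K^n,K).
\end{equation}
Derivatives are taken in the real sense, and there is no condition at infinity.

\begin{ques}\label{main.q}
How simple can a criterion for the solvability of (\ref{main.eq}) be? Over $\C$, can it be purely algebraic?
\end{ques}

If the $\phi_i$ need only be locally bounded, the criterion is that $|\phi|\leq C\sum|f_i|$ locally. Over $\C$ this says that $\phi$ is integral over $(f_1,\dots,f_r)$, which can be checked on formal arcs. For $m=0$, Brenner \cite{Bre06} proposed to replace arcs by finite unions of axes. However, Hochster's equation
\begin{equation}\label{hoch.eq}
xyz=\phi_1x^2+\phi_2y^2+\phi_3xyz^2
\end{equation}
passes this test and has no continuous solution \cite{EH18}.

Fefferman and Koll\'ar \cite{FK} decided the case $m=0$ by two iterative procedures, and they expected that no test like the one for bounded solutions exists. Koll\'ar \cite{Kol12} proved that for $m=0$ the answer over $\C$ is algebraic. Building on Fefferman's solution of Whitney's extension problem \cite{Fef06}, Fefferman and Luli gave a criterion for every $m$ \cite{FL14} and algorithms for polynomial data \cite{FL21a,FL21b}. Later work has concentrated on finding semialgebraic solutions \cite{BCM21,FL22,BC26}. It is known that the iteration in Glaeser's method cannot be shortened much \cite{KZ07}. We know of no earlier exponential lower bound that applies to every method, and of no earlier answer to the second half of Question \ref{main.q} for $m\geq 1$.

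Our main result determines the complexity of (\ref{main.eq}) over $\R$, and that of Whitney's problem, for every $m$. By a {\it game} we mean a sentence
\begin{equation}\label{game.eq}
\forall b_1\in\{0,1\}\ \exists x_1\in[-1,1]\ \cdots\ \forall b_s\in\{0,1\}\ \exists x_s\in[-1,1]:\quad G(b,x)=0,
\end{equation}
where $G$ is a polynomial. Mixed prefixes of this kind were considered in \cite{CB07}. As an input, a polynomial has integer coefficients and is a list of monomials, with coefficients in binary and exponents in unary. A semialgebraic set is given by a quantifier-free formula. The number of variables is part of the input.

\begin{thm}\label{complexity.thm}
Fix $m\geq 0$. The following problems are equivalent under polynomial time many-one reductions.
\begin{enumerate}
\item Given $f_1,\dots,f_r,\phi$, is (\ref{main.eq}) unsolvable on $\R^n$?
\item (For $m\geq1$.) Given a semialgebraic subset of $\R^n\times\R$, does it fail to lie in the graph of a $C^m$ function?
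\item Given $G$, is the game (\ref{game.eq}) true?
\end{enumerate}
They are {\rm NEXP}-hard and belong to {\rm EXPSPACE}. The analog of (1) on $\C^n$ is also {\rm NEXP}-hard.
\end{thm}

Here NEXP is nondeterministic exponential time. By the time hierarchy theorem, there is an $\ep>0$ such that every algorithm for (1) or (2) takes more than $2^{(\text{size})^\ep}$ steps on infinitely many inputs. No unproved hypothesis is involved. This is a counterpart, for $C^m$ coefficients, of the Mayr--Meyer lower bound for polynomial coefficients \cite{MM82}. Also, (3) does not mention $m$. So Whitney's problem in any class $C^m$ reduces in polynomial time to the continuous equation of \cite{FK}.

There is a geometric form of the lower bound.

\begin{thm}\label{degree.thm}
Fix $m\geq0$. For every $N$ there is an equation (\ref{main.eq}) of size $N^{O(1)}$, depending polynomially on a parameter $c\in K$, that is solvable for all but exactly $2^{2^N}$ values of $c$.
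\end{thm}

This rules out all tests of the same logical shape as the one for bounded solutions or the pointwise test \cite[3.3]{FK}; see (\ref{no.formula}). It confirms one precise form of the expectation of Fefferman and Koll\'ar.

The answer to the second half of Question \ref{main.q} changes between $m=1$ and $m=2$.

\begin{thm}\label{algebraic.thm}
Let $K=\C$.
\begin{enumerate}
\item For $m\leq1$, solvability of (\ref{main.eq}) is decided by finitely many algebraic operations on constructible sets, including Zariski closure. In particular, it is preserved when a field automorphism of $\C$ is applied to the coefficients.
\item For $m\geq2$ and every semialgebraic $S\subset\C^d=\R^{2d}$, there is an equation (\ref{main.eq}), with coefficients in $\C[c_1,\dots,c_d]$, that is solvable exactly for $c\in S$. Solvability is not preserved by field automorphisms.
\end{enumerate}
\end{thm}

The case $m=0$ of (1) is due to Koll\'ar. For $m=0$ we also show that Brenner's test becomes correct when it is iterated. For a field $L$, let $L'$ be the field of Puiseux series over $L$ and $\cO\subset L'$ its valuation ring. Define $L$-algebras $T_h(L)$ with homomorphisms $\res:T_h(L)\to L$ as follows. Set $T_0(L)=L$. Let $T_{h+1}(L)$ consist of those
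$$
(a_0,\dots,a_r)\in T_h(L')^{r+1}
$$
for which the series $\res a_i$ lie in $\cO$ and have the same constant term. This constant term is the residue. Thus $T_1$ is a ring of $r+1$ axes, and $T_2$ attaches new axes at the generic point of each of them.

\begin{thm}\label{tree.thm}
Let $X\subset K^n$ be an algebraic set of dimension $h$ and put $T=T_h(K)$. Then $\phi=\sum\phi_if_i$ has a continuous solution on $X$ if and only if
$$
\phi(\tilde x)\in\bigl(f_1(\tilde x),\dots,f_r(\tilde x)\bigr)T\quad\text{for every }\tilde x\in X(T).
$$
\end{thm}

Section \ref{dual.sec} puts the Fefferman--Luli criterion in a dual form, in which unsolvability means that a contradiction can be derived by taking sums and limits. Section \ref{complexity.sec} shows that such derivations and games simulate each other. A limit plays the part of $\exists x$, and a sum of two terms plays the part of $\forall b$. Section \ref{algebra.sec} asks when the limits can be taken algebraically.

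\section{The dual Glaeser method}\label{dual.sec}

The material of this section adapts known ideas. The dual point of view comes from \cite{Gla58,BMP03}. Its relation to Fefferman's criterion, and the reduction to exponentially many points, come from \cite{BM07,Shv08}. We give proofs because we need vector valued unknowns, explicit bounds and a holomorphic variant.

\begin{say}[Systems and their consequences]\label{cons.say}
A {\it system} is a subset $\Sigma\subset\R^n\times\R^r\times\R$. A solution is a map $u\in C^m(\R^n,\R^r)$ such that $a\cdot u(x)=g$ for all $(x,a,g)\in\Sigma$. Problems (1) and (2) of Theorem \ref{complexity.thm} concern semialgebraic systems.

Let $\cP$ be the space of polynomial maps $\R^n\to\R^r$ of degree $\leq m$, and $\cA$ the space of affine functions on $\cP$. Put
$$
D=\dim_\R\cP,\qquad k=2^{D+2}.
$$
We write $J_xu\in\cP$ for the Taylor polynomial of $u$ at $x$. Let $\Lambda_0(x)\subset\cA$ be spanned by the functions $P\mapsto a\cdot P(x)-g$ with $(x,a,g)\in\Sigma$.

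Let $\Lambda=(\Lambda(x))_{x\in\R^n}$ be any family of vector subspaces of $\cA$, and let $\bx=(x_0,\dots,x_k)$ be distinct points. We say that $\nu\in\cA$ is {\it derived at $\bx$} if there is an identity in $P_0,\dots,P_k\in\cP$ of the form
\begin{equation}\label{derive.eq}
\nu(P_0)=\sum_{i\neq j}\sum_{|\alpha|\leq m}a_{ij\alpha}\cdot\partial^\alpha(P_i-P_j)(x_j)+\sum_{i=0}^k\ell_i(P_i),\qquad \ell_i\in\Lambda(x_i).
\end{equation}
The {\it cost} of this identity is $\sum\|a_{ij\alpha}\|_1\,|x_i-x_j|^{m-|\alpha|}$. Let $\Lambda'(x)$ be the span of all limits of sequences $\nu^h$, where $\nu^h$ is derived at $\bx^h$, the costs are bounded, and $\bx^h\to(x,\dots,x)$. Set $\Lambda_{l+1}=\Lambda_l'$.

The operation $\Lambda\mapsto\Lambda'$ is local, and $\Lambda'$ contains the closure of $\Lambda$ in $\R^n\times\cA$. In particular $\dim\Lambda'(x)\geq\limsup_{y\to x}\dim\Lambda(y)$. These are the only properties used in Glaeser's stabilization lemma; see \cite{BMP03}, or apply the proof of \cite[Lemma 5]{FK} to the annihilators. Since $\dim\cA=D+1$, we get $\Lambda_{2D+3}=\Lambda_{2D+4}$.
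\end{say}

\begin{prop}\label{criterion.prop}
The system has a solution if and only if the constant function $1$ belongs to none of the spaces $\Lambda_{2D+3}(x)$.
\end{prop}

For a finite set $S\subset\R^n$ and polynomials $P_x\in\cP$ $(x\in S)$, put
$$
W\bigl((P_x)_{x\in S}\bigr)=\max_{x\neq y,\ |\alpha|\leq m}\frac{\|\partial^\alpha(P_x-P_y)(y)\|_\infty}{|x-y|^{m-|\alpha|}}.
$$
Our analytic input is the following consequence of the Fefferman--Luli criterion.

\begin{thm}[\cite{FL14}; for $m=0$, \cite{FK}]\label{FL.thm}
For each $x\in\R^n$ let $H(x)\subset\cP$ be a nonempty set on which $\Lambda_0(x)$ vanishes. Assume that for every $j$, $x_0$, $P_0\in H(x_0)$ and $\ep>0$, any $j$ further points $x_1,\dots,x_j$ close enough to $x_0$ carry polynomials $P_i\in H(x_i)$ with $W(P_0,\dots,P_j)\leq\ep$. Then the system has a solution.
\end{thm}

Indeed, the zero set of $\Lambda_0(x)$ is a translate of a module over the ring of $m$-jets at $x$, and the hypothesis says that $H(x)$ survives all Glaeser refinements of this bundle. So there is a solution on each closed ball, and these can be patched by a partition of unity.

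\begin{lem}\label{helly.lem}
Let $H(x)\subset\cP$ be nonempty affine subspaces. Let $w(S)$ be the minimum of $W$ over all choices $P_x\in H(x)$, $x\in S$. If $|S|>k$, then
$$
w(S)\leq C\max_{S'\subsetneq S}w(S'),\qquad C=C(|S|,m,n).
$$
\end{lem}

\begin{proof}
A set with $N\geq2$ points splits into two nonempty parts whose distance is at least $1/N$ times its diameter. Split $S$ in this way, keep the larger part, and repeat until one point $x$ is left. Let $S_1,\dots,S_d$ be the discarded parts. Then $d\geq D+2$, and
\begin{equation}\label{cluster.eq}
|x-y|,\ |x-z|\leq|S|\,|y-z|\qquad(y\in S_i,\ z\in S_j,\ i\neq j).
\end{equation}
Let $M$ be the maximum in the statement. Let $C_i$ be the convex set of those $P\in H(x)$ that extend to a choice on $S_i\cup\{x\}$ with $W\leq M$. Any $D+1$ of the $C_i$ meet, since they involve a proper subset of $S$. By Helly's theorem they all contain some $P_x$. Extend it to each $S_i$. Writing $P_y-P_z=(P_y-P_x)+(P_x-P_z)$ and using (\ref{cluster.eq}), we get $W\leq CM$ on $S$.
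\end{proof}

\begin{say}[Proof of Proposition \ref{criterion.prop}]\label{criterion.pf}
Let $u$ be a solution, and suppose that $\Lambda_l(x)$ vanishes at $J_xu$ for all $x$. Substitute $P_i=J_{x_i}u$ in (\ref{derive.eq}). By Taylor's theorem, the right side tends to $0$ when the points converge to $x$ and the cost stays bounded. So $\Lambda_{l+1}(x)$ vanishes at $J_xu$. By induction, no $\Lambda_l(x)$ contains $1$.

Conversely, let $\Lambda=\Lambda_{2D+3}$ and assume that $1\notin\Lambda(x)$ for all $x$. The zero set $H(x)$ of $\Lambda(x)$ is then nonempty, and $\Lambda(x)$ consists of all affine functions vanishing on it. Fix $x_0$ and $Q\in H(x_0)$. Define $w$ as in Lemma \ref{helly.lem}, but with $H(x_0)$ replaced by $\{Q\}$. We claim that $w(\{x_0,\dots,x_k\})\to0$ as $x_1,\dots,x_k\to x_0$.

Suppose instead that $w\geq\ep$ along a sequence $\bx^h$. By the Hahn--Banach theorem, we can choose $a^h_{ij\alpha}$ of cost $\leq1$ such that the double sum in (\ref{derive.eq}) is a constant $\geq\ep$ on $\{Q\}\times\prod_{i\geq1}H(x_i^h)$. For $i\geq 1$, the part of this sum that involves $P_i$ is then constant on $H(x_i^h)$. Hence some $\nu^h$ with $\nu^h(Q)\geq\ep$ is derived at $\bx^h$ with cost $\leq1$. Changing $\ell_0$, we may assume that the $\nu^h$ lie in a fixed complement of $\Lambda(x_0)$. Their norms are bounded below, so the $\nu^h/\|\nu^h\|$ are derived with bounded cost. A limit point of this sequence is nonzero, lies in the complement, and lies in $\Lambda'(x_0)=\Lambda(x_0)$. This contradiction proves the claim.

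By Lemma \ref{helly.lem} and induction, the claim holds with any fixed number of points in place of $k$. So Theorem \ref{FL.thm} applies. \qed
\end{say}

\section{Complexity of the equations}\label{complexity.sec}

\begin{exmp}
For a continuous function $U$ on $K^2$, the equation $Uy_1y_2=\psi_1y_1^2+\psi_2y_2^2$ has a continuous solution exactly when $U(0)=0$. Thus an equation that holds everywhere can impose a condition at one point and nowhere else. This is the mechanism behind (\ref{hoch.eq}). Our first step is to extend it to all $m$ and all subvarieties.
\end{exmp}

We use Hestenes' lemma twice. It says that if a function is $C^m$ off a closed set, and its derivatives of order $\leq m$ tend to $0$ at every point of that set, then its extension by $0$ is $C^m$.

\subsection{Conditions along subvarieties}

A {\it piecewise system} on $K^n$ is a finite list of conditions on an unknown vector function $u$, each of the form
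$$
a(x)\cdot u(x)=g(x)\quad\text{whenever}\quad F_0(x)\neq0,\ F_1(x)=\dots=F_p(x)=0.
$$
Here $a$, $g$ and the $F_j$ are polynomial.

\begin{lem}\label{encode.lem}
Fix $m$. From a piecewise system one can construct, in polynomial time, a single equation (\ref{main.eq}) in more variables that is solvable if and only if the system has a $C^m$ solution. Its coefficients are integer polynomials in those of the system.
\end{lem}

\begin{proof}
Introduce variables $y_1,y_2$. For the $e$th condition, put $U_e=F_0\,(a\cdot u-g)$ and $\theta_e=(y_1,y_2,F_1,\dots,F_p)$. With new unknowns $\psi_{ej}$, set
$$
E_e=U_e\,(y_1y_2)^{m+1}-\tsum_j\psi_{ej}\theta_{ej}^{m+2}.
$$
Introduce one more variable $w_e$ and one more unknown $\chi_e$ for each $e$. The equation is
$$
\tsum_ew_eE_e=\tsum_ew_e^2\chi_e,
$$
where $u,\psi,\chi$ are now functions of $(x,y,w)$.

Suppose that it has a $C^m$ solution. Restrict $w$ to the $w_e$-axis, divide by $w_e$ and let $w_e\to0$. This gives $E_e=0$ at $w=0$. Fix $x$ with $F_1(x)=\dots=F_p(x)=0$. Let $p_1,p_2$ be the Taylor polynomials of order $m$ of $\psi_{e1}(x,\cdot,0)$ and $\psi_{e2}(x,\cdot,0)$ at $y=0$. Then
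$$
U_e(x,0,0)(y_1y_2)^{m+1}-p_1y_1^{m+2}-p_2y_2^{m+2}=o(|y|^{2m+2}).
$$
The left side is a polynomial of degree $\leq2m+2$ in $y$ (and $\bar y$ if $K=\C$), so it is zero. The coefficient of $(y_1y_2)^{m+1}$ gives $U_e(x,0,0)=0$. Thus $u(\cdot,0,0)$ solves the system.

Conversely, let $u(x)$ be a $C^m$ solution of the system. Take $\chi=0$ and
$$
\psi_{ej}=U_e\,\rho_j(\theta_e),\qquad \rho_j(\theta)=\frac{(\theta_1\theta_2)^{m+1}\,\bar\theta_j^{\,m+2}}{\sum_i|\theta_i|^{2m+4}}.
$$
The function $\rho_j$ is smooth off $0$ and positively homogeneous of degree $m$. Hence the derivatives of order $i\leq m$ of $\rho_j(\theta_e)$ are locally $O(|\theta_e|^{m-i})$. Also, $U_e$ vanishes where $\theta_e=0$. By the Leibniz rule, all derivatives of order $\leq m$ of $\psi_{ej}$ tend to $0$ there. So $\psi_{ej}$ extends by $0$ to a $C^m$ function, and $E_e=0$.
\end{proof}

\subsection{From games to equations}

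Write $\PP=K\cup\{\infty\}$ for the projective line. For a set $Z\subset(\{0,1\}\times\PP)^s$, let $\Theta(Z)$ be the sentence
$$
\forall b_1\in\{0,1\}\ \exists x_1\ \cdots\ \forall b_s\in\{0,1\}\ \exists x_s:\quad(b_1,x_1,\dots,b_s,x_s)\in Z.
$$

\begin{prop}\label{game.prop}
Fix $m$. Let $Z\subset(\{0,1\}\times K)^s$ be given by polynomial equations, and let $\bar Z$ be its Euclidean closure in $(\{0,1\}\times\PP)^s$. One can construct in polynomial time a piecewise system on $K^{3s}$ with the following properties.
\begin{enumerate}
\item If $\Theta(Z)$ is true, the system has no continuous solution.
\item If $\Theta(\bar Z)$ is false, the system has a $C^m$ solution.
\end{enumerate}
\end{prop}

\begin{proof}
Use coordinates $(\tau_i,\sigma_i,z_i)$, $1\leq i\leq s$. Where $\tau_i\neq0$, put
$$
y_i=(b_i,x_i)=(\sigma_i/\tau_i,\ z_i/\tau_i).
$$
For $1\leq j\leq s$ and $b\in\{0,1\}$, let $S_j^b$ be the set on which $\tau_1\cdots\tau_j\neq0$, $b_1,\dots,b_{j-1}\in\{0,1\}$, $b_j=b$, and all coordinates of index $>j$ vanish. There are $2s$ scalar unknowns $u_j^b$. The conditions are
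\begin{equation}\label{game.sys}
\begin{aligned}
u_1^0+u_1^1&=1&&\text{at the origin},\\
u_{j+1}^0+u_{j+1}^1&=\tau_j^{m+1}u_j^b&&\text{on }S_j^b\quad(j<s),\\
u_s^b&=0&&\text{on }S_s^b\cap\{(y_1,\dots,y_s)\in Z\}.
\end{aligned}
\end{equation}
After clearing denominators, this is a piecewise system.

(1) Let $u$ be a continuous solution. Call $(y_1,\dots,y_j)$ {\it winning} if the rest of $\Theta(Z)$ is true for these values. We show by descending induction on $j$ that $u_j^b$ vanishes at the winning points of $S_j^b$. For $j=s$ this is the last condition. Let $p\in S_j^b$ be winning, with $j<s$. For each $b'\in\{0,1\}$ there is an $x\in K$ such that appending $(b',x)$ keeps the position winning. Replace the $(j+1)$st triple of coordinates of $p$ by $\tau\cdot(1,b',x)$ and let $\tau\to0$. This gives $u_{j+1}^{b'}(p)=0$ for both $b'$. Since $\tau_j\neq0$, we get $u_j^b(p)=0$. If $\Theta(Z)$ is true, the same argument at the origin gives $0=1$.

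(2) Let $M=\PP\times\PP$. Starting from $Z_s=\bar Z$, define compact subsets of $M^{j-1}$ by
$$
Y_j^b=\{y:(y,b,x)\in Z_j\text{ for some }x\in\PP\},\qquad Z_{j-1}=Y_j^0\cap Y_j^1.
$$
The hypothesis says that $Z_0=\emptyset$. We construct smooth functions $h_j$ on $M^j$ that vanish near $Z_j$, beginning with $h_0=1$. Given $h_{j-1}$, use a partition of unity to write $h_{j-1}=h_j^0+h_j^1$ on $M^{j-1}$, where $h_j^b$ vanishes near $Y_j^b$. Let $\zeta_b$ be a smooth function on $\PP$ that is $1$ near $b$ and $0$ near $1-b$. Then
$$
h_j(y,b_j,x_j)=\zeta_0(b_j)h_j^0(y)+\zeta_1(b_j)h_j^1(y)
$$
vanishes near $Z_j$, as required. Now set
$$
u_j^b=(\tau_1\cdots\tau_{j-1})^{m+1}\,h_j^b(y_1,\dots,y_{j-1}).
$$
Since $h_j^b$ is smooth on a product of projective lines, the derivatives of order $i\leq m$ of $u_j^b$ are locally $O(|\tau_1\cdots\tau_{j-1}|^{m+1-i})$. So $u_j^b$ extends by $0$ to a $C^m$ function. The conditions (\ref{game.sys}) hold by construction.
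\end{proof}

\begin{say}[Reduction of (\ref{complexity.thm}.3) to (\ref{complexity.thm}.1) and (\ref{complexity.thm}.2)]\label{reduction.say}
Take $K=\R$. Given a game (\ref{game.eq}), append $s$ rounds with variables $x_i'$ and unused bits. Let $Z$ be defined by $G=0$ and $x_i^2+x_i'^2=1$. Then $Z=\bar Z$, and $\Theta(Z)$ is equivalent to the game. Proposition \ref{game.prop} and Lemma \ref{encode.lem} give the reduction to (\ref{complexity.thm}.1).

For (\ref{complexity.thm}.2) we pass from vectors to scalars as in \cite{FL14}. To a condition ``$a\cdot u=g$ on $S$'' of (\ref{game.sys}) attach the set
$$
\bigl\{\bigl(p,\,t\,a(p),\,t\,g(p)\bigr):p\in S,\ t\in\R\bigr\}\subset(\R^{3s}\times\R^{2s})\times\R,
$$
and take the union of these sets. Each $a$ has an entry equal to $1$, so $t$ is one of the coordinates and the union has a short quantifier-free description. If $u$ is a $C^m$ solution of (\ref{game.sys}), the union lies in the graph of $F(p,v)=v\cdot u(p)$. If the union lies in the graph of a $C^1$ function $F$, then $\nabla_vF(p,0)$ is a continuous solution. By Proposition \ref{game.prop}, a $C^m$ extension exists exactly when the game is false. \qed
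\end{say}

\subsection{Long computations}

Fix a set $\Gamma\subset K^d\times K^d$ that is a finite union of graphs of polynomial maps on algebraic subsets of $K^d$, all defined over $\mathbb Q$. A {\it path} is a sequence of points in which each consecutive pair lies in $\Gamma$. The next proof uses the halving device of \cite{FR74,DH88}.

\begin{lem}\label{path.lem}
Given $N$, one can construct in time $N^{O(1)}$ an equation (\ref{main.eq}), depending polynomially on $p_0,q_0\in K^d$, that is unsolvable exactly when there is a path of length $2^N$ from $p_0$ to $q_0$.
\end{lem}

\begin{proof}
A path of length $2^N$ is a midpoint together with two paths of length $2^{N-1}$. So such a path exists if and only if
\begin{equation}\label{halving.eq}
\begin{gathered}
\exists w_1\,\forall b_1\,\exists p_1,q_1\ \cdots\ \exists w_N\,\forall b_N\,\exists p_N,q_N:\quad (p_N,q_N)\in\Gamma\ \text{ and}\\
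(p_i,q_i)=(1-b_i)(p_{i-1},w_i)+b_i(w_i,q_{i-1})\quad(1\leq i\leq N).
\end{gathered}
\end{equation}
After inserting unused bits, this is $\Theta(Z)$ for an algebraic set $Z$. For fixed bits, the second line only equates coordinates, and these equalities persist on $\bar Z$. So $\Theta(\bar Z)$ yields a path of length $2^N$ from $p_0$ to $q_0$ for the closure $\bar\Gamma\subset\PP^{2d}$. If $(p,q)\in\bar\Gamma$ and $p\in K^d$, then $(p,q)\in\Gamma$. Hence this is a path for $\Gamma$, and $\Theta(Z)$ and $\Theta(\bar Z)$ are equivalent. Apply Proposition \ref{game.prop} and Lemma \ref{encode.lem}.
\end{proof}

\begin{say}[Proof of NEXP-hardness over $\R$ and $\C$]\label{hard.say}
Fix a language accepted in exponential time by a nondeterministic one-tape Turing machine. Write its configurations as words $a_0a_1\dots$ in the digits $1,\dots,B$. Store such a word as the integer $\sum a_iB^i$. This integer determines the word, including its length. One step of the machine can be carried out by a nondeterministic finite automaton that reads the old word once and writes the new one.

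We simulate this with finitely many states and two registers $p,q$. The old word is in $p$, and $q=0$. To read, guess a digit $a$ and replace $p$ by $(p-a)/B$. To write $a'$, replace $q$ by $Bq+a'$. A pass may end only when $p=0$, and this happens exactly when the guessed digits form the stored word. A second pass moves the result back to $p$ and restores the order of the digits. After acceptance, the simulation empties the registers and idles in a final state.

Number the states by integers. Each move is then an affine map on an affine subspace of $K^3$, so the moves form a set $\Gamma$ as above. An input is accepted exactly when there is a path of length $2^N$ from its initial point to the final point, for a suitable $N$ polynomial in the length of the input. Apply Lemma \ref{path.lem}. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{degree.thm}]
Let $\Gamma$ be the graph of $x\mapsto x^2-2$, and take $p_0=c$, $q_0=0$ in Lemma \ref{path.lem}. The substitution $c=2\cos\vartheta$ shows that the $2^N$th iterate of this map has $2^{2^N}$ distinct zeros, all real. \qed
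\end{say}

\begin{say}[There is no short formula]\label{no.formula}
We recall the bounds for real quantifier elimination \cite[Theorem 14.16]{BPR06}. Consider a prenex formula with $q$ blocks of quantifiers and $v$ variables in all. Let $\Delta\geq2$ bound the number and the degrees of its polynomials. Then there is an equivalent quantifier-free formula for which these quantities are at most
\begin{equation}\label{qe.eq}
\Delta^{(Cv)^{q+1}},
\end{equation}
where $C$ is an absolute constant. For integer coefficients, the same holds with the bit size included among the quantities.

Suppose that such a formula describes the real values of $c$ for which the equation of Theorem \ref{degree.thm} is solvable. Counting roots gives $2^N\leq2(Cv)^{q+1}\log_2\Delta$. So if $q$ is bounded and $\log\Delta$ is polynomial in the size of the equation, then $v$ is exponential in $N$. By contrast, the test for bounded solutions and the pointwise test \cite[3.3]{FK} have bounded $q$ and $v=O(n+r)$.
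\end{say}

\subsection{From equations to games}

Let $\Sigma$ be a semialgebraic system. Since $m$ is fixed, $D$ is polynomial in the size of the input. There are two obstacles to writing Proposition \ref{criterion.prop} as a short game. The identity (\ref{derive.eq}) involves exponentially many points, and a game cannot take limits. We remove them in this order.

\begin{say}[Derivations with five points]
An {\it assertion} is a tuple $z=(x_1,\dots,x_5,\ell,c,R,\delta)$, where $x_i\in\R^n$, $\ell$ is an affine function of $(P_1,\dots,P_5)\in\cP^5$, and $c,R,\delta\geq0$. We allow the following rules.
\begin{enumerate}
\item Infer any assertion with $\ell=t\,(a\cdot P_1(x_1)-g)$, where $(x_1,a,g)\in\Sigma$ and $t\in\R$.
\item Infer any assertion with $\ell=\sum_\alpha a_\alpha\cdot\partial^\alpha(P_1-P_2)(x_2)$, provided that $c\geq\sum_\alpha\|a_\alpha\|_1|x_1-x_2|^{m-|\alpha|}$, $|x_1|,|x_2|\leq R$ and $|x_1-x_2|\leq\delta$.
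\item Given two assertions with the same $x_i,R,\delta$, add their functions $\ell$ and their numbers $c$.
\item In a given assertion, permute the five indices, move any $x_i$ for which $\ell$ does not involve $P_i$, and increase $c$.
\item In a given assertion with $c\delta=0$, replace $c,R,\delta$ by any nonnegative numbers.
\end{enumerate}
Using auxiliary variables $y$, one constructs in polynomial time a polynomial $\Phi$ such that $z$ follows from $z',z''$ by one rule exactly when $\Phi(z,z',z'',y)=0$ for some $y$. Define $Z_0=\{0\}$ and
\begin{equation}\label{Z.eq}
Z_l=\overline{\{z:\ \Phi(z,z',z'',y)=0\text{ for some }z',z''\in Z_{l-1}\text{ and some }y\}}.
\end{equation}
Rule (4) may leave an assertion unchanged, so these sets increase. Let $z_*$ be the assertion with $\ell=1$ and all other entries $0$.
\end{say}

\begin{lem}\label{five.lem}
There is an $s=O(D^2)$ such that $\Sigma$ is unsolvable if and only if $z_*\in Z_s$.
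\end{lem}

\begin{proof}
Let $u$ be a solution. By Taylor's theorem there is a continuous function $\omega(R,\delta)\geq0$, with $\omega(R,0)=0$, such that
$$
\|\partial^\alpha(J_xu-J_yu)(y)\|_\infty\leq\omega(R,\delta)|x-y|^{m-|\alpha|}\qquad(|x|,|y|\leq R,\ |x-y|\leq\delta).
$$
The assertions with $|\ell(J_{x_1}u,\dots,J_{x_5}u)|\leq c\,\omega(R,\delta)$ form a closed set that contains $0$ and is preserved by the rules. It does not contain $z_*$.

For the converse, we show by induction on $l$ that if $\nu\in\Lambda_l(x)$, then the assertions with $x_1=x$, $\ell=\nu(P_1)$ and $c=0$ are reached in $O((l+1)D)$ steps of (\ref{Z.eq}). By Proposition \ref{criterion.prop}, this suffices. Forming a span takes at most $D$ additions. So the case $l=0$ follows from rule (1), and for the inductive step we need only treat a limit of derived functions.

Consider an identity (\ref{derive.eq}) with $\Lambda=\Lambda_l$. Take a minimal spanning tree on its points $x_0,\dots,x_k$. Every edge of the path from $x_i$ to $x_j$ in this tree has length $\leq|x_i-x_j|$. Telescope $P_i-P_j$ along this path, and expand each difference at an end point of its edge. This turns (\ref{derive.eq}) into an identity in which only edges of the tree occur. The cost is multiplied by at most a constant $C(k,m,n)$. Assign each $\ell_i$ to an edge at $x_i$. Let $R$ bound the norms of the points and let $\delta$ be their diameter. The terms belonging to one edge then form an assertion, which follows from the $\ell_i$ in $O(1)$ steps.

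We must add these assertions without using more than five points at a time. Call a vertex of a subtree {\it exposed} if it is $x_0$ or lies on an edge outside the subtree. The total sum involves only $P_0$, so the sum over a subtree involves only the polynomials at its exposed vertices. A subtree with at least two edges can be cut at a vertex into two subtrees, each with at most $2/3$ of the edges. If it had at most three exposed vertices, each part has at most four. A subtree with four exposed vertices has a vertex at which every branch contains at most two of them. Grouping these branches cuts it into two subtrees with at most three exposed vertices each. Alternating the two kinds of cuts, we reach single edges in $O(\log k)=O(D)$ rounds. Each cut involves at most five points, so rules (3) and (4) undo it in $O(1)$ steps.

Thus $\nu(P_0)$ is reached in $O(D)$ further steps. For a sequence of identities as in the definition of $\Lambda_{l+1}(x)$, we can keep $c$ and $R$ fixed and put the four unused points at the origin. The limit assertion has $\delta=0$, and rule (5) resets $c$ to $0$.
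\end{proof}

\begin{say}[Removal of the limits]\label{limits.say}
It remains to express ``$z_*\in Z_s$'' as a game of polynomial size. We replace the closures by very small tolerances, produced by repeated squaring as in \cite{SS17}. All norms in this paragraph are maximum norms.

Put $B_0(\ep)=\{0\}$. For $l\geq1$, let $B_l(\ep)$ be the set under the bar in (\ref{Z.eq}), with the extra requirement $|(z,z',z'',y)|\leq1/\ep$. We claim that there is an $N$, polynomial in the size of the input, such that the following hold for $\kappa=2^{2^N}$, $0<\ep\leq2^{-\kappa}$ and $1\leq l\leq s$.
\begin{enumerate}
\item Every point of $Z_l$ of norm $\leq1/\ep$ is within $\ep$ of $B_l(\ep^\kappa)$.
\item If $\Phi(z,z',z'',y)=0$, $|(z,z',z'',y)|\leq1/\ep$, and $z',z''$ are within $2\ep^\kappa$ of $Z_{l-1}$, then $z$ is within $\ep$ of $Z_l$.
\item If $z_*\notin Z_s$, then $\dist(z_*,Z_s)>2^{1-\kappa}$.
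\end{enumerate}
Each step of (\ref{Z.eq}) uses two blocks of quantifiers and polynomially many variables. Applying (\ref{qe.eq}) $s$ times gives quantifier-free descriptions of the $Z_l$ in which the number, degrees and bit sizes of the polynomials are at most doubly exponential.

Now replace $\ep^\kappa$ by a variable $\delta$ in (1) and (2). By compactness, for each $\ep>0$ both statements hold for some $\delta>0$, and then for all smaller $\delta$. Let $\delta(\ep)$ be the supremum of such $\delta\leq1$. One more use of (\ref{qe.eq}) gives a nonzero integer polynomial $\sum_iq_i(\ep)\delta^i$ that vanishes on the graph of this function, with degree and bit size at most a doubly exponential $\Delta$. We may assume that $q_0\neq0$. For $\ep\leq2^{-10\Delta}$ we have
$$
\tfrac12\ep^\Delta\leq|q_0(\ep)|\leq(\Delta+1)^22^\Delta\,\delta(\ep),
$$
so $\delta(\ep)>\ep^{\Delta+1}$. Likewise, enlarging $\Delta$, the distance in (3) is a root of a nonzero integer polynomial of bit size $\leq\Delta$. It is therefore $0$ or at least $2^{-\Delta-1}$. So any $\kappa\geq10\Delta$ will do.

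Put $A_0(\ep)=\{0\}$. Let $A_l(\ep)$ be the compact set of those $z$ for which there are $z',z'',y$ such that
$$
\Phi(z,z',z'',y)=0,\qquad|(z,z',z'',y)|\leq1/\ep,
$$
and $z',z''$ are within $\ep^\kappa$ of $A_{l-1}(\ep^{\kappa^2})$. By induction on $l$,
$$
B_l(\ep)\subset A_l(\ep)\subset\{z:\dist(z,Z_l)\leq\ep\}\qquad(\ep\leq2^{-\kappa}).
$$
The first inclusion follows from (1) applied to $\ep^\kappa$, and the second from (2). Set $\ep_0=1/2$ and $\ep_{j+1}=\ep_j^\kappa$. By (1) and (3),
\begin{equation}\label{final.eq}
z_*\in Z_s\iff\dist\bigl(z_*,A_s(\ep_2)\bigr)\leq\ep_1.
\end{equation}

The right side involves $\ep_1,\dots,\ep_{2s+1}$. We quantify these first. The relation $\ep_{j+1}=\ep_j^\kappa$ says that there is a path of length $2^N$ for the map $x\mapsto x^2$ of $[-1,1]$, so it can be written as in (\ref{halving.eq}). The definition of $A_l$ asks for two points $v_0,v_1$ of $A_{l-1}$. We write this as
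$$
\forall b\in\{0,1\}\ \exists v:\quad v=(1-b)v_0+bv_1\ \text{ and }\ v\in A_{l-1}.
$$
Then $A_{l-1}$ occurs only once, and the recursion unfolds to a formula of polynomial size.

All real variables in this recursion may be bounded by $1/\ep_{2s+1}$. Multiply them by $\ep_{2s+1}$ and clear denominators, so that they range over $[-1,1]$. Replace each inequality $p\geq0$ by $p=Cw^2$, where $w\in[-1,1]$ is new and $C$ is the sum of the absolute values of the coefficients of $p$. Finally, move the quantifiers to the front, insert unused variables, and add up the squares of the equations. We obtain a game of polynomial size that is equivalent to (\ref{final.eq}).
\end{say}

\begin{say}[Proof of Theorem \ref{complexity.thm}]
By Lemma \ref{five.lem} and (\ref{limits.say}), problems (1) and (2) reduce to (3). The opposite reductions are (\ref{reduction.say}), and hardness is (\ref{hard.say}). Writing out all values of the bits turns a game into an existential sentence over $\R$ of exponential size. Existential sentences can be decided in space polynomial in their size \cite{Can88}. \qed
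\end{say}

\section{Algebraic criteria}\label{algebra.sec}

\begin{exmp}
Here is how $T_2$ detects that (\ref{hoch.eq}) is unsolvable. On one axis of the first level, with parameter $t_1$, take $(x,y,z)=(0,0,t_1)$. On three axes above it, with parameter $t_2$, take $(t_2,0,t_1)$, $(0,t_2,t_1)$ and $(t_2,t_2,t_1)$. Use constant arcs on the remaining axes. A solution has residues $\lambda_1,\lambda_2,\lambda_3\in\cO$ on the first axis. The coefficients of $t_2^2$ give $\lambda_1=\lambda_2=0$ and $\lambda_3t_1^2=t_1$, which is impossible in $\cO$.
\end{exmp}

\subsection{Continuous solutions}

\begin{say}[Proof of Theorem \ref{tree.thm}]
For $m=0$ a simpler operation than (\ref{cons.say}) suffices. Let $\cA$ be the $(r+1)$-dimensional space of affine functions on $K^r$. For $x\in X$, let $\Lambda_0(x)$ be spanned by $\lambda\mapsto\sum\lambda_if_i(x)-\phi(x)$. Let $\Lambda_{l+1}$ be the fiberwise span of the closure of $\Lambda_l$ in $X\times\cA$. These sets are semialgebraic if $K=\R$ and constructible if $K=\C$.

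First we show that $\Lambda_l$ is closed over the complement of a closed set $X_l\subset X$ of dimension $<h-l$. Any semialgebraic or constructible family of subspaces is continuous, hence closed, outside a closed subset of smaller dimension of its base. This gives $X_0$. Over $X\setminus X_l$ we have $\Lambda_{l+1}=\Lambda_l$, and the closure of this part lies in $\Lambda_{l+1}$. So we get $X_{l+1}$ by applying the same fact to $\Lambda_{l+1}$ over $X_l$. Hence $\Lambda:=\Lambda_h$ is closed.

A continuous solution is a zero of every $\Lambda_l$, so if one exists then $1\notin\Lambda(x)$ for all $x$. Conversely, assume that the zero sets $H(x)$ of the $\Lambda(x)$ are nonempty. Let $\lambda\in H(x)$ and $x^j\to x$. If $\dist(\lambda,H(x^j))\geq\ep$, there is a bounded sequence $\ell^j\in\Lambda(x^j)$ with $\ell^j(\lambda)=1$. This is impossible because $\Lambda$ is closed. So $H$ is its own Glaeser refinement, and \cite[Lemma 6]{FK} with a partition of unity gives a continuous solution.

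Let $L$ be one of the fields $K,K',K'',\dots$. These are all real closed or all algebraically closed, so the $\Lambda_l$ and their properties extend to $L$. The theorem follows from the next two claims, the first applied to $\ell=1$.

\medskip
{\it Claim 1. If $x\in X(L)$ and $\ell\in\Lambda_l(x)$, there is an $\tilde x\in X(T_l(L))$ with residue $x$ such that $\ell(\res\tilde\lambda)=0$ for every solution $\tilde\lambda\in T_l(L)^r$ of the equation at $\tilde x$.}
\medskip

This is clear for $l=0$. For $l>0$, write $\ell=\ell_0+\dots+\ell_r$ with $(x,\ell_i)$ in the closure of $\Lambda_{l-1}$. By curve selection there are $L'$-points $(x_i,\ell_i')$ of $\Lambda_{l-1}$ with coordinates in $\cO$ and constant term $(x,\ell_i)$. Induction gives points $\tilde x_i\in X(T_{l-1}(L'))$, and these form a point $\tilde x\in X(T_l(L))$. For a solution $\tilde\lambda=(\tilde\lambda_0,\dots,\tilde\lambda_r)$ we have $\ell_i'(\res\tilde\lambda_i)=0$. Taking constant terms and adding gives $\ell(\res\tilde\lambda)=0$.

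\medskip
{\it Claim 2. If $\tilde x\in X(T_l(L))$ has residue $x$, and $\lambda\in L^r$ is a zero of $\Lambda(x)$, then $\lambda$ is the residue of a solution of the equation at $\tilde x$.}
\medskip

Again $l=0$ is clear. For $l>0$, let $x_i\in X(\cO)$ be the residues of the components of $\tilde x$. Gaussian elimination gives a basis of $\Lambda(x_i)$ with coefficients in $\cO$ whose reductions over $L$ are independent. Since $\Lambda$ is closed, these reductions lie in $\Lambda(x)$. They vanish at $\lambda$, so their linear parts are independent. Thus some maximal minor of the linear parts of the basis is a unit of $\cO$, and $\lambda$ lifts to a zero $\lambda_i\in\cO^r$ of $\Lambda(x_i)$. Lift each $\lambda_i$ by induction. Together these lifts form the required solution. \qed
\end{say}

\subsection{One derivative}

\begin{say}[Proof of (\ref{algebraic.thm}.1)]
Repeat the construction (\ref{cons.say}) over $\C$. That is, let $\cP$ consist of the {\it holomorphic} polynomial maps $\C^n\to\C^r$ of degree $\leq m$, let $\cA$ consist of the complex affine functions on $\cP$, and use complex derivatives and coefficients in (\ref{derive.eq}).

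The cost stays bounded exactly when all the products $a_{ij\alpha}(x_i-x_j)^\beta$ with $|\beta|=m-|\alpha|$ do. Let $\pi$ be the list of these products. If $\Lambda$ is constructible, then by Chevalley's theorem so is the set $V$ of all $(\bx,\nu,\pi)$ that come from an identity (\ref{derive.eq}). We get $\Lambda'$ by taking the closure of $V$, setting $x_0=\dots=x_k$, forgetting $\pi$, and taking fiberwise spans. The Euclidean closure of $V$ is its Zariski closure. Hence all the $\Lambda_l$ are constructible, and their formation commutes with field automorphisms of $\C$. It remains to prove Proposition \ref{criterion.prop} for these $\Lambda_l$.

If $1$ lies in no $\Lambda_{2D+3}(x)$, the second half of (\ref{criterion.pf}) applies unchanged. It gives sets $H(x)$ of holomorphic polynomials that satisfy the hypothesis of Theorem \ref{FL.thm} for the underlying real system. So a $C^m$ solution exists. This much holds for every $m$.

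Conversely, let $u$ be a solution. For $m=0$ the first half of (\ref{criterion.pf}) applies. For $m=1$, let
$$
Q_x(z)=u(x)+\partial u(x)(z-x)
$$
be the holomorphic part of $J_xu$. We show by induction that $\Lambda_l(x)$ vanishes at $Q_x$ for all $x$. This is clear for $l=0$.

Let $\nu$ be one of the limits that span $\Lambda_{l+1}(x)$. By complex curve selection there is a holomorphic arc $(\bx(t),\nu(t),\pi(t))$, lying in $V$ for small $t\neq0$, with $\bx(0)=(x,\dots,x)$ and $\nu(0)=\nu$. Let $e_{ij}\geq1$ be the order of vanishing of $x_i(t)-x_j(t)$. Then $t^{e_{ij}}a_{ij0}(t)$ is holomorphic, and so is $a_{ij\alpha}(t)$ for $|\alpha|=1$.

Substitute $P_i=Q_{x_i(t)}$ in (\ref{derive.eq}). The terms $\ell_i(P_i)$ vanish by induction. The terms with $|\alpha|=1$ tend to $0$, because $\partial u$ is continuous. For the others we have
$$
(Q_{x_i}-Q_{x_j})(x_j)=\bar\partial u(x)\,\overline{(x_i-x_j)}+o(|x_i-x_j|).
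$$
Hence there are constants $c_{ij}$ such that
$$
\nu(Q_x)=\tsum_{i\neq j}\,c_{ij}\,(\bar t/t)^{e_{ij}}+o(1)\qquad(t\to0).
$$
Averaging over small circles about $t=0$ gives $\nu(Q_x)=0$. \qed
\end{say}

\subsection{Two or more derivatives}

A $C^2$ function agrees with a real affine function up to an error of second order. Therefore it can tell whether a point is a {\it real} affine combination of other points.

\begin{say}[Proof of (\ref{algebraic.thm}.2)]
Every semialgebraic set is a linear image of a real algebraic set. So there are a real polynomial $F$ in $e$ variables and a complex linear map $p:\C^e\to\C^d$ such that
$$
\C^d\setminus S=\{p(v):v\in\R^e,\ F(v)=0\}.
$$
Put $V_c=\{v\in\C^e:F(v)=0,\ p(v)=c\}$. Then $c\in S$ exactly when $V_c$ has no real point.

Let $N=m+2$, and let $\mathbf e_1,\dots,\mathbf e_e$ be the standard basis of $\C^e$. Consider the following piecewise system for one unknown $u(v,t,y)$ on $\C^e\times\C\times\C^e$:
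\begin{gather*}
u(v,t,0)=u(v,t,t^N\mathbf e_1)=\dots=u(v,t,t^N\mathbf e_e)=0,\\
u(v,t,t^Nv)=t^{2N-1}\quad\text{for }v\in V_c.
\end{gather*}
Suppose that $v\in V_c$ is real and that $u$ is a $C^2$ solution. Taylor's theorem in $y$ gives
$$
t^{2N-1}=u(v,t,t^Nv)=\tsum_jv_j\,u(v,t,t^N\mathbf e_j)+O(|t|^{2N})=O(|t|^{2N}),
$$
which is false for small $t$.

If $V_c$ has no real point, choose a smooth map $\xi:\C^e\to\R^e$ with $\xi(v)\cdot\operatorname{Im}v=1$ on the closed set $V_c$. Then
$$
u=t^{2N-1}\,\xi(v)\cdot\operatorname{Im}\frac{y}{t^N}
=\frac1{2i}\Bigl(t^{N-1}\,\xi(v)\cdot y-\frac{t^{2N-1}}{\bar t^{\,N}}\,\xi(v)\cdot\bar y\Bigr)
$$
is a solution. It is $C^m$, since $t^{2N-1}/\bar t^{\,N}$ is positively homogeneous of degree $m+1$. Lemma \ref{encode.lem} turns the system into the required equation.

For $d=e=1$ and $V_c=\{c\}$, we get an equation with coefficients in $\mathbb Z[c]$ that is solvable exactly when $c\notin\R$. It is unsolvable for the real cube root of $2$, and solvable for the other two. \qed
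\end{say}

\begin{say}[Further problems and remarks]
Theorem \ref{complexity.thm} identifies the real problems up to polynomial time equivalence, but it does not say whether they lie in NEXP. They would if the existential theory of the reals were in NP. Over $\C$ we have proved NEXP-hardness but have not identified an equivalent problem. Theorem \ref{algebraic.thm} suggests that the answer for $m\leq1$ may differ from the answer for $m\geq2$.
\end{say}

\end{document}
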